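\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\aw}{\alpha_w}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Solve}{\mathsf{Solve}}

\title{Weighted independent sets of pseudo-disks:\\ approximation in almost polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Max Weight Independent Set} in intersection graphs of pseudo-disks.
The unweighted problem has a polynomial-time approximation scheme, whereas the known schemes for the weighted problem need quasi-polynomial time $n^{(\log n)^{\Oh(1)}}$.
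For every fixed $\varepsilon>0$, we give a randomized $(1-\varepsilon)$-approximation algorithm with running time $n^{\Oh((\log\log n)^4)}$.
This is an exponential improvement in the exponent, although it is not a polynomial-time approximation scheme.
The algorithm starts from a decomposition whose parts may be large but have small independence number.
Its main new ingredient is a way to separate the heavy disks of a solution without paying for the light disks that the separator crosses.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of closed Jordan regions in the plane is a family of \emph{pseudo-disks} if the boundaries of any two of them cross at most twice.
Examples include disks, homothets of a convex body, and axis-parallel rectangles no two of which cross.
Given such a family with positive weights, \textsc{Max Weight Independent Set} asks for a heaviest subfamily of pairwise disjoint regions.

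For disks and other fat objects, polynomial-time approximation schemes (PTASs) were given by Erlebach, Jansen, and Seidel~\cite{EJS} and by Chan~\cite{Chan}.
They rely on the sizes of the objects, which have no counterpart for pseudo-disks.
Chan and Har-Peled~\cite{CH} showed that local search is a PTAS for unweighted pseudo-disks, but for weighted ones they obtained only a constant-factor approximation.
Whether the weighted problem has a PTAS has remained open since then.

Quasi-polynomial-time approximation schemes follow from the separator method of Adamaszek, Har-Peled, and Wiese~\cite{AHW}.
This method was adapted to planar graphs by Pilipczuk, van Leeuwen, and Wiese~\cite{PLW}, and recently Bonnet and Chang~\cite{BC} obtained such a scheme for every class excluding an induced minor.
To our knowledge, no scheme for weighted pseudo-disks with running time $n^{(\log n)^{o(1)}}$ was known.

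The question is related to \emph{tree-independence number}, which measures a tree decomposition by the largest independent set inside a bag~\cite{DMS}.
Milani\v{c} and Rz\k{a}\.zewski~\cite{MR} solve a range of packing problems on such decompositions using two principles.
First, the size of a part is irrelevant as long as a solution meets it in few vertices.
Second, one may enlarge each vertex to a suitable connected subgraph, and a decomposition of the host graph still decomposes every packing of these subgraphs.
Galby, Munaro, and Yang~\cite{GMY} obtained PTASs for classes in which the tree-independence number becomes bounded after deleting a sparse random set of vertices.
Munaro~\cite{Mun} recently pointed out that a general result of this kind would give a PTAS for weighted pseudo-disks.

Here we apply the two principles of~\cite{MR} to pseudo-disks directly.

\subsection{Our results and relation to previous work}

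We assume that the arrangement of the pseudo-disks is given, and we omit factors polynomial in the bit length of the weights.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $n$ weighted pseudo-disks and $\varepsilon\in(0,1/2]$, finds an independent set whose expected weight is at least $1-\varepsilon$ times the optimum, in expected time
\[
n^{\Oh\left(\varepsilon^{-7}\log^4(\varepsilon^{-1}\log n)\right)}.
\]
\end{theorem}

This falls short of a PTAS, since the exponent still grows with $n$.
It does show that for no fixed $\varepsilon,c>0$ is time $n^{(\log n)^c}$ necessary.
The closest earlier running time that we know of is $n^{\Oh((\log\log n/\varepsilon)^4)}$, obtained by Chuzhoy and Ene~\cite{CE} for \emph{unweighted} axis-parallel rectangles.
Neither result implies the other.

The proof has two steps.
In the first, we group the weights into \emph{tiers} separated by polylogarithmic gaps.
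We then delete a few pseudo-disks, so that those lighter than a given tier fall into components that are each worth far less than one member of that tier.
This is where the first principle is used.

In the second step, we process the tiers from light to heavy.
Within one component, a solution has only polylogarithmically many members in the current tier, so separating them recursively takes $\Oh_\varepsilon(\log\log n)$ rounds.
The difficulty is that the separators also cross lighter pseudo-disks.
There may be almost $\log n$ tiers, so we cannot afford to lose a $1/(\log\log n)^{\Oh(1)}$ fraction of the light weight in each of them.
Instead, before each separation we compute a locally optimal light solution, called a \emph{base}, and we let each side modify the base only in its own territory.
Following the second principle, we enlarge each heavy member of the solution to a connected set containing the area it affects, and we separate these sets.
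Everywhere else, falling back to the base costs nothing.

Several of our tools are borrowed.
Separators made of shortest paths to a small sample come from the Voronoi method of~\cite{MP,PLW}, which builds on~\cite{AHW}.
The VC-dimension argument is due to Chepoi, Estellon, and Vax\`es~\cite{CEV}, and the estimate for fractional packings to Chan and Har-Peled~\cite{CH}.
We use the ellipsoid method as Carr and Vempala do~\cite{CV}, and the gaps are created by the shifting technique~\cite{HM}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects definitions and known tools.
In Section~\ref{sec:sep} we construct the tiers.
In Section~\ref{sec:tier} we show how to process one tier and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a family of $n\ge4$ pseudo-disks, called \emph{disks} for short, $G$ is its intersection graph, $w$ is the weight function, and $\ell=\lceil\log_2n\rceil$.
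For $A\subseteq V$, the \emph{components} of $A$ are the vertex sets of the components of $G[A]$, and $\aw(A)$ is the maximum weight of an independent subset of $A$.
The closed neighborhood of $A$ is $N[A]$.

\paragraph{Pseudo-disks.}
We make the usual general position assumption: two boundaries are disjoint or cross in exactly two points, and no three boundaries share a point.
Let $\Gamma$ be the dual graph of the arrangement, with parallel edges suppressed.
It is a connected plane graph with at most $n^2$ vertices, which we call \emph{points}.
We identify each disk with the set of points inside it, and write $\bigcup A$ for the set of points covered by $A\subseteq V$.

\begin{observation}\label{obs}
The following statements hold.
\begin{enumerate}
\item[(a)] Each disk is connected in $\Gamma$, and two disks are adjacent in $G$ if and only if they share a point.
\item[(b)] No edge of $\Gamma$ joins two disjoint disks.
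\item[(c)] If $W$ is independent and $v\in V$, then either $v$ is contained in a member of $W$, or $v\setminus\bigcup W$ is nonempty and connected.
\end{enumerate}
\end{observation}

\begin{proof}
Statements (a) and (b) follow from general position.
For (c), suppose that no member of $W$ contains $v$.
A member of $W$ meeting $v$ either lies in the interior of $v$, or cuts off a cap of $v$ along a single arc.
These holes and caps are pairwise disjoint, so removing them leaves a nonempty connected set.
\end{proof}

We use planarity mainly through the following count.

\begin{lemma}\label{lem:count}
Let $\mathcal A$ and $\mathcal B$ be families of connected vertex sets in a planar graph, all pairwise disjoint.
If each member of $\mathcal A$ is adjacent to at least three members of $\mathcal B$, then $|\mathcal A|\le2|\mathcal B|$.
\end{lemma}

\begin{proof}
The adjacencies between the two families form a planar bipartite graph, so $3|\mathcal A|\le2(|\mathcal A|+|\mathcal B|)$.
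\end{proof}

\paragraph{Fractional packings.}
A \emph{fractional packing} of $A\subseteq V$ is a vector $x\in[0,1]^A$ with $\sum_{v\ni p}x_v\le1$ for each point $p$.
We include the proof of the next lemma in order to fix the constants.

\begin{lemma}[cf.\ Chan and Har-Peled~\cite{CH}]\label{lem:sparse}
Every fractional packing $x$ of $A$ satisfies
\[
\sum_{uv\in E(G[A])}x_ux_v\min\{w(u),w(v)\}\le13\sum_{v\in A}w(v)x_v
\qquad\text{and}\qquad
\sum_{v\in A}w(v)x_v\le52\,\aw(A).
\]
\end{lemma}

\begin{proof}
We first show that $\sum_{uv}x_ux_v\le13\sum_vx_v$.
Pairs in which one disk contains the other contribute at most $\sum_vx_v$.
For the other pairs, sample each $v$ independently with probability $x_v/2$.
A crossing of the boundaries of $u$ and $v$ appears on the boundary of the union of the sample with probability at least $x_ux_v/8$.
The boundary of a union of $j$ pseudo-disks contains at most $6j$ crossings~\cite{KLPS}, and each pair has two crossings.
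Hence these pairs contribute at most $12\sum_vx_v$.
Applying this bound to $\{v\in A:w(v)\ge\tau\}$ and integrating over $\tau$ gives the first inequality.

For the second, sample each $v$ with probability $x_v/26$ and delete a lightest endpoint of each sampled edge.
The remaining set is independent and has expected weight at least $(1/26-13/26^2)\sum_vw(v)x_v$.
\end{proof}

\paragraph{Spokes and ranges.}
Fix a plane triangulation $\Gamma^+$ obtained by adding edges to $\Gamma$.
Give its $i$-th edge length $2^i$, so that paths with different edge sets have different lengths.
All distances refer to $\Gamma^+$.
For a nonempty set $R$ of points, the \emph{spoke} from $p$ to $R$ is the unique shortest path from $p$ to $R$.
The spokes to $R$ form a spanning forest in which each tree contains exactly one point of $R$.

Given a family of sets of points, a \emph{range} is a subfamily consisting of all members at distance less than $\rho$ from $p$, for some point $p$ and number $\rho$.

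\begin{lemma}\label{lem:net}
Let $\mathcal A$ be a nonempty weighted family of pairwise disjoint connected sets of points, and let $r\ge2$.
There is a nonempty subfamily of size $\Oh(r\log r)$ that meets every range carrying at least a $1/r$ fraction of the total weight.
\end{lemma}

\begin{proof}
By the $\varepsilon$-net theorem~\cite{HW}, this holds for every set system of bounded VC-dimension.
Suppose that five members $A_1,\dots,A_5$ are shattered.
Assign each point to the nearest $A_i$, obtaining five disjoint connected classes.
For $i\ne j$, choose $p$ and $\rho$ whose range contains $A_i$ and $A_j$ but none of the other three.
By the triangle inequality, the shortest paths from $p$ to $A_i$ and to $A_j$ stay in classes $i$ and $j$, so these classes are adjacent.
This gives a $K_5$ minor in $\Gamma^+$, a contradiction.
\end{proof}

\section{Separating weighted pseudo-disks}\label{sec:sep}

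\subsection{Separators made of few paths}

Both steps of the algorithm use the following form of the planar separator theorem.
A \emph{root path} in a rooted forest is a path from a vertex to the root of its tree.

\begin{lemma}\label{lem:forest}
Let $F$ be a rooted spanning forest of $\Gamma^+$ with $m$ trees, and let the points have nonnegative weights.
In polynomial time one can find $\Oh(\sqrt m)$ root paths whose union $\Sigma$ is such that every component of $\Gamma^+-\Sigma$ carries at most half of the total weight.
\end{lemma}

\begin{proof}
Let $F^*$ be the dual of $\Gamma^+$ without the edges dual to those of $F$.
It is a connected planar graph whose cycle space has dimension $m-1$, so it has no $j\times j$ grid minor with $(j-1)^2\ge m$.
A planar graph without a $j\times j$ grid minor has treewidth $\Oh(j)$~\cite{RST}, and treewidth of planar graphs can be approximated within a constant factor in polynomial time~\cite{ST}.
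Move the weight of each point to an incident triangle.
A suitable bag of the tree decomposition of $F^*$ is a set $S$ of $\Oh(\sqrt m)$ triangles such that each component of $F^*-S$ carries at most half of the weight.
Let $\Sigma$ be the union of the root paths from the vertices of these triangles.

Consider a point $p\notin\Sigma$.
No vertex in the subtree of $F$ rooted at $p$ is incident with a triangle of $S$.
Walking around this subtree, we visit all triangles incident with it and cross no edge of $F$, except once the edge from $p$ to its parent.
Thus all triangles at $p$ lie in one component of $F^*-S$.
Since adjacent points share a triangle, the same holds for all triangles incident with a component of $\Gamma^+-\Sigma$.
\end{proof}

\subsection{Components with small weighted independence number}

\begin{theorem}\label{thm:pieces}
Let $A\subseteq V$ have weights at most $M$, and let $\delta\in(0,1)$ be rational.
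In expected polynomial time one can sample a set $\Delta\subseteq A$ such that
\begin{enumerate}
\item every component $P$ of $A\setminus\Delta$ satisfies $\aw(P)\le\kappa M$, where $\kappa=\Oh(\ell^5/\delta^3)$;
\item every independent set $I\subseteq A$ satisfies $\mathbb E\,w(I\cap\Delta)\le\delta\,\aw(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a set $\Delta$ \emph{valid} if it has the first property.
Let $\lambda$ be the maximum weight of a fractional packing of $A$, so that $\lambda\le nM$ and $\lambda\le52\,\aw(A)$.
By linear programming duality, we can compute a measure $\pi$ on the points, of total mass $\lambda$, such that $\pi(v)\ge w(v)$ for all $v\in A$.
Put $\gamma=\delta/(104\ell)$, $r=\lceil C\ell/\gamma^2\rceil$, and $\kappa=\lceil Cr\ell/\gamma\rceil$, where $C$ is a sufficiently large constant.

We first fix a fractional packing $x$, write $c(v)=w(v)x_v$, and find a valid set $\Delta$ with $c(\Delta)\le\gamma\ell\lambda$.
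Let $P$ be a component of the set of disks not yet deleted, and let $\Pi=\pi(\bigcup P)$.
Both $\aw(P)$ and $c(P)$ are at most $\Pi$.
If $\Pi\le\kappa M$, we leave $P$ as it is.

Otherwise, sample each $u\in P$ independently with probability $\min\{1,qc(u)\}$, where $q=10r\ell/\Pi$.
Let $R$ consist of the points of the sampled disks and one arbitrary point.
With probability at least $1/2$, the following statements hold together.
\begin{itemize}
\item The sample has size $\Oh(r\ell)$, by Markov's inequality.
\item The sample meets every range of $P$ of $c$-weight at least $\Pi/r$.
Indeed, there are at most $n^2(n+1)$ ranges, and each such range is missed with probability at most $e^{-10\ell}$.
\item The disks of $P$ meeting $R$ have total $c$-weight $\Oh(r\ell M)$.
Indeed, the arbitrary point contributes at most $M$, and by Lemma~\ref{lem:sparse} the expected contribution of the sample is at most
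\[
q\Big(\sum_{u\in P}c(u)^2+2\sum_{uv\in E(G[P])}c(u)c(v)\Big)\le27qM\,c(P)\le270r\ell M.
\]
\end{itemize}
We resample until all three hold.

Extend a spanning forest of $\Gamma^+[R]$ with $\Oh(r\ell)$ trees by the spokes to $R$, and apply Lemma~\ref{lem:forest} with $\pi$ restricted to $\bigcup P$.
Delete all disks of $P$ that meet $R$ or one of the $\Oh(\sqrt{r\ell})$ selected paths.
The disks that meet the spoke from $p$ but avoid $R$ are closer to $p$ than $R$ is.
They therefore belong to a range without sampled disks, and have $c$-weight less than $\Pi/r$.
So the deleted $c$-weight is
\[
\Oh(\sqrt{r\ell})\cdot\Pi/r+\Oh(r\ell M)\le\gamma\Pi,
\]
and each new component covers $\pi$-mass at most $\Pi/2$.
Different components cover disjoint sets of points, so one round of this procedure on all components costs at most $\gamma\lambda$.
After $\ell$ rounds the deleted set is valid, as required.

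Now consider the linear system asking for a fractional packing $x$ with $\sum_{v\in\Delta}w(v)x_v\ge2\gamma\ell\lambda$ for every valid $\Delta$.
The procedure above shows that the system is infeasible, and provides a separation oracle for it.
The ellipsoid method~\cite{GLS} thus finds polynomially many valid sets whose constraints are already infeasible for fractional packings.
By the minimax theorem, some distribution on these sets satisfies
\[
\mathbb E\sum_{v\in\Delta}w(v)x_v\le2\gamma\ell\lambda\le\delta\,\aw(A)
\]
for every fractional packing $x$, and it can be computed by linear programming.
Since the indicator vector of an independent set is a fractional packing, this proves the second property.
\end{proof}

Given sets $V_1,\dots,V_L$, we write $V_{\ge s}=V_s\cup\dots\cup V_L$ and $V_{>s}=V_{\ge s+1}$.

\begin{corollary}\label{cor:tiers}
Suppose that the weights are integers between $1$ and $n^2$, and let $k,g\ge2$ be integers with $k\le n$.
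In expected polynomial time one can sample disjoint sets $V_1,\dots,V_L\subseteq V$, called \emph{tiers}, and numbers $m_s$ and $M_s=g^{k-1}m_s$, such that $L\le2\ell+1$ and
\begin{enumerate}
\item the weights in $V_s$ lie in $[m_s,M_s]$, and $m_s\ge gM_{s+1}$ for $s<L$;
\item every component $P$ of $V_{\ge s}$ satisfies $\aw(P)\le\kappa M_s$, where $\kappa=\Oh((k\ell)^8)$ does not depend on $g$;
\item $\mathbb E\,\aw(V_{\ge1})\ge(1-2/k)\,\aw(V)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a residue modulo $k$ uniformly at random, and delete the disks $v$ for which $\lfloor\log_gw(v)\rfloor$ has this residue.
The runs of $k-1$ consecutive surviving values of $\lfloor\log_gw(v)\rfloor$ define at most $2\ell+1$ nonempty tiers with the first property.
Apply Theorem~\ref{thm:pieces} to each $V_{\ge s}$, with $M=M_s$ and $\delta=1/(k(2\ell+1))$, and delete all the resulting sets.
Each of the two stages removes expected weight at most $\aw(V)/k$ from a fixed optimal solution.
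\end{proof}

\begin{remark}
The components of the sets $V_{\ge s}$ are nested.
Give a component of $V_{\ge s}$ the bag that contains, for each $s'\le s$, the disks of $V_{s'}$ in the enclosing component of $V_{\ge s'}$.
After adding an empty root bag, we get a tree decomposition of $G[V_{\ge1}]$ with independence number at most $L\kappa g^{k-1}$.
Guessing the intersection of a solution with each bag, as in~\cite{DMS,MR}, takes quasi-polynomial time.
The next section avoids this guess.
\end{remark}

\section{Approximating one tier at a time}\label{sec:tier}

From now on we have tiers as in Corollary~\ref{cor:tiers}, and all other disks are discarded.
An \emph{$s$-cell} is a component of $V_{\ge s}\setminus N[Y]$, where $Y$ is any independent set of at most two disks.
There are polynomially many cells, and we will compute a nearly optimal solution for each of them.

Fix a tier $t$.
The disks in $V_{>t}$ are \emph{light}, and the components of $V_{>t}$ are \emph{pieces}.
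Every piece $P$ satisfies $\aw(P)\le\beta$, where $\beta=\kappa M_{t+1}$, or $\beta=0$ if $t=L$.

\subsection{Zones and walls: basic notions and properties}

Let $W$ be an independent set.
A \emph{$W$-zone} of a piece $P$ is a component of $\Gamma[\bigcup P\setminus\bigcup W]$.
The $W$-zones of all pieces are pairwise disjoint.
The \emph{walls} of a zone are the members of $W$ adjacent to it in $\Gamma$.
A light disk $v$ \emph{belongs} to a zone $f$ if $v\setminus\bigcup W$ is nonempty and contained in $f$.
By Observation~\ref{obs}(c), every light disk either belongs to exactly one zone or is contained in a member of $W$.

\begin{lemma}\label{lem:zones}
Let $f$ be a $W$-zone of a piece $P$.
\begin{enumerate}
\item[(a)] Every light disk meeting $f$ belongs to $f$.
\item[(b)] If a disk belonging to $f$ meets $a\in W$, then $a$ is a wall of $f$.
\item[(c)] If $Y\subseteq W$ contains all walls of $f$, then $f$ is a $Y$-zone, and every component of $P\setminus N[W]$ lying in $f$ is a component of $P\setminus N[Y]$.
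\end{enumerate}
\end{lemma}

\begin{proof}
A light disk meeting $f$ is in $P$, so (a) follows from Observation~\ref{obs}(c).
In (b), the disk contains an edge of $\Gamma$ leaving $a$.
By Observation~\ref{obs}(b), the other end of this edge avoids $\bigcup W$, so it lies in $f$.
In (c), no member of $W\setminus Y$ is adjacent to $f$, so $f$ is a $Y$-zone.
By (a) and (b), a disk of $P$ that meets $f$ and avoids $Y$ avoids all of $W$, which gives the last assertion.
\end{proof}

The \emph{wall graph} has vertex set $W$, and $ab$ is an edge if some zone has exactly the walls $a$ and $b$.
It is a minor of $\Gamma$, hence planar.

A piece is \emph{$W$-crowded} if one of its $W$-zones has at least three walls.
By Lemma~\ref{lem:zones}(c), if $P$ is not $W$-crowded, then all components of $P\setminus N[W]$ are $(t+1)$-cells.
A piece $P$ is \emph{$W$-branching} if, for some $a\in W$, one component of $\Gamma[\bigcup P\setminus a]$ contains three $W$-zones whose sets of walls are $\{a,y_1\}$, $\{a,y_2\}$, $\{a,y_3\}$, with $a,y_1,y_2,y_3$ distinct.

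\begin{lemma}\label{lem:few}
At most $2|W|$ pieces are $W$-crowded, and at most $24|W|$ pieces are $W$-branching.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:count}.
For the second, fix $a\in W$ of degree $d_a\ge3$ in the wall graph, and contract $a$ to a single vertex of the plane graph $\Gamma$.
List, in their order around this vertex, the edges leading to zones with exactly two walls.
Label each such edge by the wall other than $a$.

For each label $y$, the union of $y$ and all zones with walls $\{a,y\}$ is connected, and these unions are pairwise disjoint.
By planarity, the list has no subsequence $y,y',y,y'$ with $y\ne y'$.
A sequence on $d_a$ symbols with this property consists of at most $2d_a-1$ runs of equal symbols.
Replace $a$ by one new vertex for each run, incident with the edges of that run.
This preserves planarity.

Every piece that is branching at $a$ provides a connected set adjacent to three new vertices, and these sets are disjoint.
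By Lemma~\ref{lem:count}, there are at most $4d_a$ such pieces.
Since the wall graph is planar, $\sum_a4d_a\le24|W|$.
\end{proof}

\subsection{Splitting a solution}

Fix $\delta\in(0,1)$ and let $r=\lceil C\delta^{-3}\rceil$ for a sufficiently large constant $C$.
A \emph{strand} is a disk, a shortest path between two points, or a $Y$-zone for an independent set $Y$ with $|Y|\le2$.
There are polynomially many strands.

Take a union $\Sigma$ of at most $r$ strands, and order the components of $\Gamma^+-\Sigma$ by a fixed rule.
Let $A_1$ be the union of an initial segment of this order, and let $A_2$ be the union of the other components.
Any pair $(A_1,A_2)$ obtained in this way is a \emph{split}.
All splits can be listed in time $n^{\Oh(r)}$.

\begin{lemma}\label{lem:split}
Let $W$ be independent and let $O\subseteq W$ be nonempty.
There are a split $(A_1,A_2)$ and disjoint sets $X,O_1,O_2\subseteq O$ such that
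\begin{enumerate}
\item $|X|\le4r$ and $w(O_i)\le\frac34w(O)$ for $i=1,2$;
\item $w(X\cup O_1\cup O_2)\ge(1-\delta)w(O)$;
\item $A_i$ contains every disk of $O_i$, and every $W$-zone that has a wall in $O_i$ and whose piece is not $W$-crowded.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $O$ by nonincreasing weight.
For $a\in O$, let $w^+(a)$ be $w(a)$ plus the total weight of the neighbors of $a$ in the wall graph that come later in $O$.
A planar graph has an orientation with all outdegrees at most three.
Charging each edge to its tail gives $w^+(O)\le4w(O)$.
Let $X=\{a\in O:w^+(a)>w(O)/r\}$, so $|X|\le4r$.
If $X=O$, any split will do, so assume otherwise.

In this proof, consider only zones of pieces that are not $W$-crowded.
Assign each zone with a wall in $O\setminus X$ to the earliest such wall.
For $a\in O\setminus X$, let $a^+$ be the union of $a$ and the zones assigned to it, and give $a^+$ the weight $w^+(a)$.
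These sets are connected and pairwise disjoint.
By Lemma~\ref{lem:net}, some $m=\Oh(r\log r)$ of them meet every range of weight at least $w(O)/r$.
Let $R$ be their union.

In each selected set $a^+$, choose a spanning tree rooted in $a$, each of whose root paths lies in the union of $a$ and at most one zone.
Extend these trees by the spokes to $R$.
Apply Lemma~\ref{lem:forest}, placing weight $w(a)$ on one point of each $a\in O\setminus X$.
Each of the $\Oh(\sqrt m)$ resulting root paths is covered by at most three strands: its spoke, a disk $a$, and a zone assigned to $a$.
Let $\Sigma$ be the union of these strands, of which there are at most $r$.

Every component of $\Gamma^+-\Sigma$ carries at most half of the weight.
Hence the longest initial segment carrying at most $3/4$ of the weight defines a split $(A_1,A_2)$ in which each side carries at most $3/4$ of it.
Let $O_i$ consist of those $a\in O\setminus X$ such that $a$ and all zones with wall $a$ lie in $A_i$.
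The first and third properties hold.

The strands covering one root path meet exactly one selected set, whose weight is at most $w(O)/r$.
All other sets $a^+$ that they meet are closer to the start of the spoke than $R$ is.
These belong to a range without selected sets, so their total weight is less than $w(O)/r$.
Thus the sets $a^+$ meeting $\Sigma$ have total weight
\[
\Oh\big(\sqrt{r\log r}\big)\cdot2w(O)/r\le\delta w(O).
\]
Finally, let $y\in O\setminus(X\cup O_1\cup O_2)$.
Then $\Sigma$ meets $y$ or a zone with wall $y$.
So it meets a set $a^+$ such that $a=y$ or $a$ is an earlier neighbor of $y$.
In either case $w(y)$ is counted in $w^+(a)$, which proves the second property.
\end{proof}

\subsection{Libraries and bases}

A \emph{library} $T$ assigns to every $(t+1)$-cell $Q$ an independent set $T(Q)\subseteq Q$.
We write $\supp(T)$ for the union of all these sets.
For an independent set $W$ of any size, let $D_W(T)$ be the union of $T(Q)$ over those components $Q$ of $V_{>t}\setminus N[W]$ that are $(t+1)$-cells.
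It is an independent set disjoint from $N[W]$.

Let $Z$ be independent.
A \emph{base} for $(T,Z)$ is an independent set $B\subseteq\supp(T)\setminus N[Z]$ such that
\begin{equation}\label{eq:base}
w(B)=\aw\big((B\cup D_Y(T))\setminus N[Z]\big)\qquad\text{for every independent set $Y$ with $|Y|\le2$.}
\end{equation}
The right-hand side concerns a bipartite graph, so it can be computed by a minimum cut.
Starting from $B=\emptyset$ and replacing $B$ by a heavier set whenever~\eqref{eq:base} fails, we find a base after at most $n^3$ improvements.

Given a base $B$ and a split $(A_1,A_2)$, we define \emph{derived libraries} $T_1$ and $T_2$.
Let $T_i(Q)$ be a heaviest independent set contained in one of the sets
\begin{equation}\label{eq:derived}
Q\cap\big(B\cup\{v\in D_Y(T):v\subseteq A_i\}\big),\qquad\text{where $Y$ is independent and $|Y|\le6$.}
\end{equation}
These sets also induce bipartite graphs, so $T_1$ and $T_2$ can be computed in polynomial time.

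The next lemma is the core of the argument.
Its error term does not depend on how much light weight the separator crosses.

\begin{lemma}\label{lem:key}
Let $W=Z\cup O$ be independent, with $Z\cap O=\emptyset$, and let $(A_1,A_2)$, $X$, $O_1$, $O_2$ be as in Lemma~\ref{lem:split}.
Let $B$ be a base for $(T,Z\cup X)$, let $T_1,T_2$ be the derived libraries, and put $W_i=Z\cup X\cup O_i$.
Then there are sets $K_1,K_2$ of light disks such that
\begin{enumerate}
\item[(a)] $w(K_1)+w(K_2)-w(B)\ge w(D_W(T))-60\beta|W|$;
\item[(b)] $w(K_i)\le w(D_{W_i}(T_i))$;
\item[(c)] $K_i\subseteq B$ if $O_i=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a piece \emph{regular} if it is not $W$-branching and is not crowded for any of $W$, $W_1$, $W_2$.
Let $U$ be the set of disks in regular pieces.
By Lemma~\ref{lem:few}, at most $30|W|$ pieces are not regular, so $\aw(V_{>t}\setminus U)\le\eta$, where $\eta=30\beta|W|$.
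Put $J=D_W(T)\cap U$.

For a $W$-zone $f$ of a regular piece, let $J_f$ and $B_f$ be the sets of disks of $J$ and of $B$ that belong to $f$.
The sets $J_f$ partition $J$, and the disks of $J_f$ are contained in $f$.
If $Y$ is the set of walls of $f$, then $|Y|\le2$, and $J_f\subseteq D_Y(T)$ by Lemma~\ref{lem:zones}(c).
By Lemma~\ref{lem:zones}(a), the set $(B\setminus B_f)\cup J_f$ is independent.
It avoids $N[Z\cup X]$, so~\eqref{eq:base} yields
\begin{equation}\label{eq:free}
w(J_f)\le w(B_f).
\end{equation}

Let $\mathcal F_i$ be the set of $W$-zones of regular pieces that have a wall in $O_i$.
These zones lie in $A_i$, so $\mathcal F_1\cap\mathcal F_2=\emptyset$.
Let $J_i$ be the union of $J_f$ over $f\in\mathcal F_i$.
Let $B_i$ consist of the disks of $B\cap U$ that belong to a zone in $\mathcal F_i$ or are contained in a disk of $O_i$.
Note that $B_1\cap B_2=\emptyset$.
Define
\[
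K_i=J_i\cup\big((B\cap U)\setminus B_i\big).
\]
By Lemma~\ref{lem:zones}(a) and (b), this is a disjoint union, $K_i$ is independent, and $K_i$ avoids $N[W_i]$.
Statement (c) is immediate.

Summing~\eqref{eq:free} over the zones of regular pieces that are not in $\mathcal F_1\cup\mathcal F_2$, we obtain
\[
w(J)-w(J_1)-w(J_2)\le w(B\cap U)-w(B_1)-w(B_2).
\]
Equivalently, $w(K_1)+w(K_2)-w(B\cap U)\ge w(J)$.
As $w(B)\le w(B\cap U)+\eta$ and $w(J)\ge w(D_W(T))-\eta$, this proves (a).

For (b), let $P$ be a regular piece and let $Q$ be a component of $P\setminus N[W_i]$.
Since $P$ is not $W_i$-crowded, $Q$ is a $(t+1)$-cell, and it lies in a $W_i$-zone $\Phi$ with at most two walls.
Such components $Q$ cover $K_i$, so it suffices to prove that $w(K_i\cap Q)\le w(T_i(Q))$.

Let $Y$ be the set of all walls of the zones in $\mathcal F_i$ that meet $\Phi$.
Each of these zones is contained in $\Phi$, because $W_i\subseteq W$.
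It has a wall $a\in O_i$, which is then a wall of $\Phi$, and it has at most one other wall.
There are at most two choices of $a$.
For each of them, $\Phi$ lies in one component of $\Gamma[\bigcup P\setminus a]$, and $P$ is not $W$-branching, so there are at most two choices of the other wall.
Hence $|Y|\le6$.

By Lemma~\ref{lem:zones}(c), we have $J_i\cap Q\subseteq D_Y(T)$, and all disks of $J_i$ lie in $A_i$.
Thus $K_i\cap Q$ is an independent subset of one of the sets in~\eqref{eq:derived}, which completes the proof.
\end{proof}

\subsection{The recursive procedure}

The procedure $\Solve(H,Z,T,j)$ takes an independent set $Z$, a set $H\subseteq V_t\setminus N[Z]$, a library $T$, and an integer $j\ge0$.
It returns an independent subset of $(H\cup\supp(T))\setminus N[Z]$.
If $j=0$, it returns the empty set.
Otherwise, for every independent set $X\subseteq H$ with $|X|\le4r$ and every split $(A_1,A_2)$, it does the following.
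\begin{enumerate}
\item Compute a base $B$ for $(T,Z\cup X)$ and the derived libraries $T_1,T_2$.
\item For $i=1,2$, put $H_i=\{v\in H\setminus N[X]:v\subseteq A_i\}$, and let $S_i$ be the heavier of $B$ and $\Solve(H_i,Z\cup X,T_i,j-1)$.
\item Form the candidate $S=X\cup(S_1\setminus B)\cup(S_2\setminus B)\cup(S_1\cap S_2\cap B)$.
\end{enumerate}
It returns a heaviest candidate.
For $j\ge1$ the running time is $n^{\Oh(rj)}$.

Let us check that every candidate is independent.
By induction, $S_1$ and $S_2$ are independent and avoid $N[Z\cup X]$.
The disks of $S_i\setminus B$ lie in $A_i$, and $A_1\cap A_2=\emptyset$.
The last part of $S$ is contained in both $S_1$ and $S_2$, so it conflicts with neither.
Moreover, $w(S_1\cap S_2\cap B)\ge w(S_1\cap B)+w(S_2\cap B)-w(B)$, and therefore
\begin{equation}\label{eq:glue}
w(S)\ge w(X)+w(S_1)+w(S_2)-w(B).
\end{equation}

\begin{lemma}\label{lem:solve}
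Let $d$ be a positive integer with $2\delta d\le1$, put $z=2+4rd$, and suppose that
\begin{equation}\label{eq:gap}
60\beta(z+1)\le\delta m_t.
\end{equation}
Let $0\le j\le d$ and $|Z|\le z-4rj$.
For every nonempty independent set $O\subseteq H$ with $w(O)<(4/3)^jm_t$, the output of $\Solve(H,Z,T,j)$ has weight at least
\[
w(D_{Z\cup O}(T))+(1-2\delta j)\,w(O).
\]
\end{lemma}

\begin{proof}
We use induction on $j$.
For $j=0$ there is no such set $O$.
For $j\ge1$, put $W=Z\cup O$ and consider the choice of $X$ and $(A_1,A_2)$ given by Lemma~\ref{lem:split}.
Let $K_1,K_2$ be as in Lemma~\ref{lem:key}.
For $i=1,2$ we have
\[
w(S_i)\ge w(K_i)+(1-2\delta(j-1))\,w(O_i).
\]
If $O_i=\emptyset$, this follows from Lemma~\ref{lem:key}(c) and $w(S_i)\ge w(B)$.
Otherwise it follows from the induction hypothesis and Lemma~\ref{lem:key}(b), since $O_i\subseteq H_i$ and $w(O_i)<(4/3)^{j-1}m_t$.

Furthermore, $|W|\le(z+1)|O|\le(z+1)w(O)/m_t$, so~\eqref{eq:gap} gives $60\beta|W|\le\delta w(O)$.
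By~\eqref{eq:glue}, Lemma~\ref{lem:key}(a), and Lemma~\ref{lem:split}, the candidate satisfies
\[
w(S)\ge w(D_W(T))-\delta w(O)+(1-2\delta(j-1))(1-\delta)\,w(O)\ge w(D_W(T))+(1-2\delta j)\,w(O).\qedhere
\]
\end{proof}

\subsection{The approximation scheme}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil4/\varepsilon\rceil$.
If $k>n$, exhaustive search is fast enough, so assume $k\le n$.
Replace each weight $w(v)$ by $\lfloor kn\,w(v)/\max_uw(u)\rfloor$ and discard the disks of weight zero.
This loses at most a $1/k$ fraction of the optimum and leaves integer weights between $1$ and $n^2$.

Let $\kappa$ be as in Corollary~\ref{cor:tiers}.
For a sufficiently large absolute constant $c$, put
\[
g=(k\ell)^c,\qquad d=\lceil\log_{4/3}(\kappa g^k)\rceil,\qquad\delta=\frac1{3kd},
\]
and define $r$ and $z$ as above.
Then $d=\Oh(ck\log(k\ell))$ and $r=\Oh(k^3d^3)$, so
\[
60\kappa(z+1)/\delta=\Oh(\kappa k^4d^5)=\Oh\big(c^5(k\ell)^{22}\big)\le g.
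\]
Construct the tiers by Corollary~\ref{cor:tiers}.
Since $\beta\le\kappa m_t/g$, inequality~\eqref{eq:gap} holds for every tier.

For $t=L,L-1,\dots,1$, we compute for every $t$-cell $Q$ an independent subset of weight at least $(1-1/k)\aw(Q)$.
Let $Q$ be a component of $V_{\ge t}\setminus N[Z]$, where $Z$ is independent and $|Z|\le2$.
Let $T$ be the library that assigns the previously computed solution to each $(t+1)$-cell contained in $Q$, and the empty set to all other $(t+1)$-cells.
We take the heavier of $D_Z(T)$ and $\Solve(Q\cap V_t,Z,T,d)$.
Both are independent subsets of $Q$.

To verify the guarantee, write an optimal solution for $Q$ as $O\cup O'$, with $O\subseteq V_t$ and $O'\subseteq V_{>t}$.
If $O=\emptyset$, then $w(D_Z(T))\ge(1-1/k)w(O')$, because all components of $V_{>t}\setminus N[Z]$ are $(t+1)$-cells.

Otherwise, put $W=Z\cup O$.
By Lemma~\ref{lem:few} and~\eqref{eq:gap}, the disks of $O'$ in $W$-crowded pieces have total weight at most $2|W|\beta\le\delta w(O)$.
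Every other disk of $O'$ lies in a component of $V_{>t}\setminus N[W]$ that is a $(t+1)$-cell contained in $Q$.
Hence
\[
w(D_W(T))\ge(1-1/k)\,w(O')-\delta w(O).
\]
By Corollary~\ref{cor:tiers}, we have $w(O)\le\kappa M_t<(4/3)^dm_t$.
So by Lemma~\ref{lem:solve}, the output has weight at least
\[
(1-1/k)\,w(O')+(1-2\delta d-\delta)\,w(O)\ge(1-1/k)\,\aw(Q).
\]
Note that the loss in tier $t$ is charged only to disks of that tier, so it does not accumulate.

The components of $V_{\ge1}$ are $1$-cells, and we return the union of their solutions.
Rounding, constructing the tiers, and solving the cells together lose at most a $4/k\le\varepsilon$ fraction of the optimum in expectation.
There are polynomially many cells, so the expected running time is $n^{\Oh(rd)}$, where $rd=\Oh(k^3d^4)=\Oh(k^7\log^4(k\ell))$.
\end{proof}

We finish by locating the remaining gap to a PTAS.
The exponent depends on $n$ only through the depth $d$, and $d$ depends on $n$ only because the bound $\kappa$ in Corollary~\ref{cor:tiers} is polylogarithmic.
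If that corollary held with $\kappa$ depending on $k$ alone, then $g$ could be chosen depending on $k$ alone, and the same algorithm would be a randomized PTAS.
We do not know whether such a strengthening is true.

\end{document}
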